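# When Is a Function Securely Computable by Three Untrusted Terminals?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three terminals observe correlated signals, and each seeks to compute its own function of them. No terminal, and no pair of terminals, may learn more than its own signals and function values. We show that this is possible if and only if a finite linear program, determined by the functions and the support of the signal distribution, is feasible. The same condition governs a single computation with statistical privacy and block computation with weak or strong secrecy. It extends to any number of terminals when each coalition is a minority or consists of all terminals but one. In contrast with the case of two terminals, interaction cannot be bounded: for every $h$, some securely computable finite functions require a number of rounds that is a tower of $h$ exponentials in the inverse of the leakage.

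## I. Introduction

An employer ranks two candidates, each of whom has decided privately whether she would take the job. The favorite gets an offer, and the other gets one only if the favorite declines. A candidate should learn whether she has an offer, but not whether she was the first choice. The employer, even with the help of one candidate, should not learn the decision of a candidate who gets no offer. We show that the three can do this by themselves with arbitrarily small leakage, but not with none.

In general, the terminals in $\mathcal M=\{1,\dots,m\}$ observe correlated signals, and terminal $i$ seeks a function $g_i$ of all of them. Tyagi, Narayan and Gupta [1] determined when one function can be computed over a public channel with its value hidden from an eavesdropper. Their terminals trust one another, and those that compute the function recover every signal. They left open the computation of several functions, for which such omniscience may be ruled out; see also [2]. Here the terminals themselves are the adversaries, and omniscience is what must be prevented. We ask: *When can every terminal compute its function while no coalition learns more than its own signals and function values?*

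We answer this question completely for three terminals. The answer involves a fictitious mediator who questions the terminals one at a time. No answer may disclose what the other terminals together are forbidden to learn. The mediator may choose its strategy at random, and the questions that a terminal hears must reveal nothing forbidden to that terminal. The functions are securely computable exactly when such a mediator exists, and this is a finite linear feasibility problem. No bound is placed on rounds or communication.

The terminals can emulate the mediator, except that they also see *when* they are questioned. Hiding this is possible but expensive. We show that it can take a number of rounds that is an arbitrarily high tower of exponentials in the inverse leakage.

We assume that the terminals follow the protocol and that each pair has an unlimited secret key. We do not determine key or communication rates, and so do not solve the rate-limited problem posed in [1]. For $m\ge4$, our condition is always necessary, but we prove sufficiency only for the coalitions named in the abstract.

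The question has a long history. Every function is securely computable if all coalitions are minorities [3], [4]. Two terminals were treated by Kushilevitz [5] and Beaver [6], and their condition is unchanged under statistical privacy [7], [8]. For more terminals, characterizations are known for Boolean and ternary outputs [9], [10], and for broadcast communication without keys [8]. Chor and Ishai [11] showed that merging the terminals into two groups does not detect every impossibility. Agarwal, Anand and Prabhakaran [12] gave a necessary condition and a stronger sufficient one for a single receiver, and relaxed guarantees are studied in [13]. A block formulation appears in [14]. To our knowledge, no published characterization covers general functions of three terminals.

Several of our tools are borrowed. Random times that conceal the position of an event in a sequence, and the tower growth they can require, were found by Jakobsen, Sørensen and Conitzer [15] for extensive-form games. We also use the Hellinger process [16], a variant of the direct sum argument of information complexity [17], and the Erdős–Hajnal stepping-up argument [18]. The versions we need are proved here.

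Section III states the results, Section IV proves them, and Section V discusses their limits. Three lemmas are placed in the appendices.

## II. Preliminaries

Let $m\ge3$. Let $X=(X_1,\dots,X_m)$ have pmf $P$ on a finite set $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_m$, with support $\mathcal D$. Terminal $i$ observes $X_i^n$, where $X^n$ consists of $n$ i.i.d. repetitions of $X$. The functions $g_i:\mathcal X\to\mathcal Y_i$ have finite ranges, and $G_i^n$ is obtained by applying $g_i$ symbol by symbol. A subscript $S\subseteq\mathcal M$ collects the components in $S$.

A family $\mathcal S$ of nonempty proper subsets of $\mathcal M$ lists the possible coalitions. Variational distance, with values in $[0,1]$, is denoted by $\|\cdot\|$. Put $\mathrm{tow}_0(u)=u$ and $\mathrm{tow}_{h+1}(u)=2^{\mathrm{tow}_h(u)}$.

**Definition 1.** A *protocol* consists of finitely many slots. Each slot has a sender, a receiver and a finite message alphabet, all fixed in advance. Its message is seen by these two terminals only. It is a function of the sender's observation, its private randomness, and the messages it has seen. At the end, each terminal forms an estimate of its function from the same data. The *view* $V_S$ consists of the observations, randomness and messages of the terminals in $S$. A *round* comprises one slot for each ordered pair of terminals.

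*Remark.* This model is equivalent to public communication with independent pairwise keys. With one-time pads, the public communication is independent of the signals, so an eavesdropper learns nothing. Conversely, keys can be exchanged over private links, and a public message can be sent to everyone.

**Definition 2.** The functions $g_1,\dots,g_m$ are *securely computable* if there are protocols for all $n$, and $\epsilon_n\to0$, with
$$\Pr(\widehat G_i^n\ne G_i^n)\le\epsilon_n,\qquad I(X^n\wedge V_S\mid X_S^n,G_S^n)\le\epsilon_n,\qquad i\in\mathcal M,\ S\in\mathcal S.$$
They are *weakly securely computable* if for every $\epsilon>0$ there are an $n$ and a protocol with
$$\frac1n\sum_{t=1}^n\Pr(\widehat G_{it}\ne G_{it})\le\epsilon,\qquad \frac1n I(X^n\wedge V_S\mid X_S^n,G_S^n)\le\epsilon,\qquad i\in\mathcal M,\ S\in\mathcal S. \tag{1}$$

**Definition 3.** For $S\in\mathcal S$, two points $x,x'\in\mathcal D$ are *$S$-twins* if $x_S=x'_S$ and $g_S(x)=g_S(x')$. A protocol with $n=1$ is *$\epsilon$-private* if

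(i) under every $x\in\mathcal D$, each estimate is wrong with probability at most $\epsilon$;

(ii) for every $S\in\mathcal S$, the laws of $V_S$ under any two $S$-twins are within $\epsilon$.

For $\mathcal D=\mathcal X$, Definition 3 is the usual notion of statistical security against passive coalitions.

## III. When Are $g_1,\dots,g_m$ Securely Computable?

### A. Schedules

A *box* is a set $R=R_1\times\dots\times R_m\subseteq\mathcal X$. A *query* at $R$ consists of a terminal $i$ and a partition of $R_i$ into at least two cells. Its answer is the cell containing $x_i$.

**Definition 4.** A *query tree* is a rooted tree of boxes with root $\mathcal X$. Each internal box carries a query, and its children are obtained by replacing $R_i$ with each of the cells. Each leaf carries tables $\phi_i:\mathcal X_i\to\mathcal Y_i$, $i\in\mathcal M$. The tree is *admissible* if it is

(i) *correct*: at every leaf $R$, we have $\phi_i(x_i)=g_i(x)$ for all $i$ and all $x\in R\cap\mathcal D$;

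(ii) *safe*: if $\mathcal M\setminus\{i\}\in\mathcal S$, then no query to $i$ at a box $R$ separates two $(\mathcal M\setminus\{i\})$-twins that lie in $R$.

Every path has at most $L=\sum_i|\mathcal X_i|$ queries, so there are finitely many query trees. Each $x$ follows one path in a tree $\mathsf T$. The *trace* $\tau_S(\mathsf T,x)$ lists, in order, the queries on this path that are addressed to members of $S$, followed by the tables $\phi_i$, $i\in S$, at its leaf. It does not record how many other queries intervene.

**Definition 5.** A *private schedule* is a pmf $\lambda$ on the admissible trees such that
$$\sum_{\mathsf T:\ \tau_S(\mathsf T,x)=\tau}\lambda(\mathsf T)=\sum_{\mathsf T:\ \tau_S(\mathsf T,x')=\tau}\lambda(\mathsf T) \tag{2}$$
for every $S\in\mathcal S$ with $|S|\le m-2$, all $S$-twins $x,x'$, and every $\tau$.

### B. Characterization of Secure Computability

**Theorem 1.** *Suppose that every $S\in\mathcal S$ has $|S|<m/2$ or $|S|=m-1$. For $m=3$, this is no restriction. The following are equivalent.*

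*(a) The functions are securely computable.*

*(b) They are weakly securely computable.*

*(c) They have an $\epsilon$-private protocol for every $\epsilon>0$.*

*(d) They have a private schedule.*

*The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d) hold for every family $\mathcal S$.*

*Remarks.* (i) Condition (d) is a finite linear program with integer coefficients. Secure computability for three terminals is therefore decidable, and it depends on $P$ only through $\mathcal D$.

(ii) If (d) fails, there is an $\epsilon>0$ for which (1) fails at every block length, however much interaction is used.

(iii) If (d) holds, our protocols make no errors and leak nothing to coalitions of size $m-1$.

In the next two examples, $m=3$, $\mathcal D=\mathcal X$, and $\mathcal S$ contains every coalition except $\{1,2\}$.

**Example 1.** In the hiring problem, terminals 1 and 2 hold their decisions and terminal 3 holds the ranking. For $i=1,2$, the function $g_i$ indicates whether $i$ gets an offer, and $g_3$ lists the replies. Consider the tree that asks for the ranking and then makes the offers, with constant tables at the leaves. It is safe because $g_3$ determines the replies. Each terminal's trace is determined by its own signal and function value. This single tree is thus a private schedule. Section IV-C shows that no protocol is $0$-private. ∎

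**Example 2.** A private schedule may have to be random. Terminals 1, 2 and 3 hold the bit pairs $(a_0,a_1)$, $(b_0,b_1)$ and $(s,t)$. Two tasks are performed:

- read $a_s$ and, if it is 0, read $b_t$;
- read $b_{1-t}$ and, if it is 0, read $a_{1-s}$.

Let $g_3$ give the values read. For $i=1,2$, let $g_i$ be the set of positions read at terminal $i$. Ask for $(s,t)$, and perform the two tasks in an order chosen by a fair coin. A terminal that has both bits read sees them read in a uniformly random order. Hence this schedule is private.

No single tree is private. Follow the path on which all $a_j$ and $b_j$ are 0. Let $A_j$ and $B_j$ be the depths at which the unit vector $e_j$ is removed from $R_1$ and $R_2$, respectively; correctness forces these removals. The points $(e_s,e_t,(s,t))$ and $(e_s,0,(s,t))$ are $\{1,3\}$-twins, so safety gives $A_s<B_t$. Symmetrically, $B_{1-t}<A_{1-s}$.

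For a single tree, (2) makes the relative order of $A_0,A_1$ independent of $(s,t)$, and likewise that of $B_0,B_1$. Choosing $s,t$ with $A_{1-s}\le A_s$ and $B_t\le B_{1-t}$ gives a contradiction. ∎

### C. The Number of Rounds

For two terminals, or for minority coalitions, a securely computable function has a $0$-private protocol with a fixed number of rounds [3], [5], [7]. This fails badly for three terminals.

**Theorem 2.** *(i) If the hypothesis and the equivalent conditions of Theorem 1 hold, there is an $h$ such that $\mathrm{tow}_h(1/\epsilon)$ rounds suffice for $\epsilon$-privacy, for all small $\epsilon$.*

*(ii) Let $m=3$ and let $\mathcal S$ contain all coalitions. For every $h$, there are securely computable functions, with $\mathcal D=\mathcal X$, for which every $\epsilon$-private protocol has at least $\mathrm{tow}_h(1/\epsilon)$ rounds, for all small $\epsilon$.*

## IV. Proofs of Theorems 1 and 2

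### A. From a Protocol to a Random Tree

Both converses rest on the following proposition. A query tree is *stamped* if each query carries a slot number, and these numbers increase strictly along every path. A stamped trace includes the stamps of its queries.

**Proposition 3.** *There is a constant $C$, depending only on $m$ and the alphabet sizes, with the following property. Every $\epsilon$-private protocol with $N$ slots, $0<\epsilon\le1$, yields a random query tree with stamps in $\{1,\dots,N\}$ such that, for $\eta=C\epsilon^{1/3}$,*

*(i) the tree is admissible with probability at least $1-\eta$;*

*(ii) for every $S\in\mathcal S$, the laws of the stamped traces of any two $S$-twins are within $\eta$.*

**Proof.** Let $f=(f_1,\dots,f_N)$ denote the messages and $i(s)$ the sender in slot $s$. Since the terminals randomize independently, the pmf of the messages under $x$ is
$$Q_x(f)=\prod_{s=1}^N W_s(f_s\mid x_{i(s)},f_{<s}).$$
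Here $W_s$ depends on $f_{<s}$ only through the messages seen by $i(s)$. We take it to be uniform when the sender's past is impossible. Likewise, given $x$ and $f$, the estimate of terminal $i$ has a pmf $W^i(\cdot\mid x_i,f)$ that depends on $f$ only through the messages seen by $i$.

For pmfs $p,q$, put $d^2(p,q)=1-\sum_u\sqrt{p(u)q(u)}$; the function $d$ is the Hellinger metric. For $a,b\in\mathcal X_i$, define
$$H_i^s(a,b)=\sum_{r\le s:\ i(r)=i}d^2\big(W_r(\cdot\mid a,f_{<r}),\,W_r(\cdot\mid b,f_{<r})\big).$$
This quantity is determined by the messages that $i$ has seen *before* slot $s$. It is nondecreasing in $s$, and its square root obeys the triangle inequality.

Let $\delta=\epsilon^{1/3}$ and $K=\max_i|\mathcal X_i|$. A mediator simulates the protocol while maintaining a box $R$, initially $\mathcal X$. In slot $s$, with $i=i(s)$, it does the following.

1. Join $a,b\in R_i$ by an edge if $H_i^s(a,b)\le\delta^2$.
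2. If this graph is disconnected, ask terminal $i$ which component contains $x_i$, with stamp $s$. Replace $R_i$ by that component.
3. Draw $f_s$ from $W_s(\cdot\mid\rho,f_{<s})$, where $\rho$ is the first element of $R_i$ in a fixed ordering.

At the end, it draws each table entry $\phi_i(a)$ from $W^i(\cdot\mid a,f)$, independently.

Once the mediator's coins are fixed, the run depends on $x$ only through the answers. It therefore defines a stamped query tree. Let $\widetilde Q_x$ be the pmf of the simulated messages under $x$.

*The simulation is accurate.* Fix $x$, a sequence $f$, a terminal $i$, and an element $\rho$ used for $i$ in step 3. At the last slot $s$ in which $\rho$ is used, $x_i$ and $\rho$ are joined by a path of fewer than $K$ edges. Thus $H_i^s(x_i,\rho)\le K^2\delta^2$. Summing over $i$ and $\rho$, the squared Hellinger distances between the kernels of $Q_x$ and $\widetilde Q_x$ add up to at most $mK^3\delta^2$. Lemma A(i) gives
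$$\|Q_x-\widetilde Q_x\|\le\gamma:=\sqrt{2mK^3}\,\delta. \tag{3}$$

*Correctness.* By (3), for each $x\in\mathcal D$ and each $i$, the leaf reached by $x$ has $\phi_i(x_i)\ne g_i(x)$ with probability at most $\epsilon+\gamma$.

*Safety.* Let $x,x'$ be $(\mathcal M\setminus\{i\})$-twins. This coalition sees every message, so $\|Q_x-Q_{x'}\|\le\epsilon$. The kernels of $Q_x$ and $Q_{x'}$ differ only in the slots where $i$ sends. Lemma A(ii) therefore gives
$$Q_x\big(H_i^N(x_i,x_i')>\delta^2\big)\le\epsilon(1+\delta^{-2}).$$
Suppose that a query at a box containing $x$ and $x'$ separates them. That query lies on the path of $x$, and $x_i,x_i'$ are not adjacent in its graph. Hence $H_i^N(x_i,x_i')>\delta^2$ on the simulated run of $x$. By (3), this has probability at most $\epsilon(1+\delta^{-2})+\gamma$.

A union bound over terminals, points and pairs of points now proves (i).

*Traces.* The stamped trace of $S$ is produced from the simulated messages seen by $S$, by a channel that depends only on $x_S$. By (3) and $\epsilon$-privacy, its laws under two $S$-twins are within $\epsilon+2\gamma$. This proves (ii). ∎

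### B. Proof of Theorem 1

The implication (a) $\Rightarrow$ (b) is immediate.

**(b) $\Rightarrow$ (c).** Take a block protocol satisfying (1). Choose a coordinate $J$ and, for each $t\ne J$, a terminal $D_t$. We define a protocol for a single observation as follows. The actual signals are placed in coordinate $J$. For $t\ne J$, terminal $D_t$ draws a sample from $P$ and sends every terminal its component. The block protocol is then run, and coordinate $J$ of each estimate is kept.

In this paragraph and the next two, $X^{(t)}$ denotes the whole sample in coordinate $t$. Fix $S\in\mathcal S$, and let $Z^{(t)}$ be the pair $(X_S,G_S)$ in that coordinate. Put $U=\{t\ne J:D_t\in S\}$. The coalition's new view amounts to $V_S$ and $X^{(U)}=(X^{(t)})_{t\in U}$. Since the coordinates are independent, its leakage satisfies
$$I\big(X^{(J)}\wedge V_S,X^{(U)}\mid Z^{(J)}\big)\le I\big(X^{(J)}\wedge V_S\mid Z^n,X^{(U)}\big). \tag{4}$$

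Let $\psi(p)\ge0$ be the average of the right side of (4) when $J$ is uniform and every other coordinate belongs to $U$ independently with probability $p$. Order the coordinates by independent uniform labels in $[0,1]$. The chain rule, averaged over this order, gives
$$\int_0^1\psi(p)\,dp=\frac1nI(X^n\wedge V_S\mid Z^n)\le\epsilon.$$

Now choose $J$ uniformly, choose a pmf $\mu$ uniformly from the simplex on $\mathcal M$, and draw the $D_t$ i.i.d. from $\mu$. With $k=|S|$, the variable $p=\mu(S)$ has density
$$(m-1)\binom{m-2}{k-1}p^{k-1}(1-p)^{m-k-1}\le m-1.$$
So the average leakage to each $S$ is at most $(m-1)\epsilon$. The average error probability of each terminal is at most $\epsilon$.

Some fixed choice of $J$ and the $D_t$ therefore makes the sum of all leakages and error probabilities at most $((m-1)|\mathcal S|+m)\epsilon$. Every $x\in\mathcal D$ has positive probability, and $S$-twins have the same value of $(X_S,G_S)$. By Pinsker's inequality, the resulting protocol is $O(\sqrt\epsilon)$-private, with a constant that depends only on $P$ and $m$.

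**(c) $\Rightarrow$ (d).** Apply Proposition 3 with $\epsilon\to0$, and erase the stamps. We obtain a sequence of pmfs on the finite set of query trees. Any limit point is supported on admissible trees and satisfies (2).

**(d) $\Rightarrow$ (c).** The linear program has a rational solution $\lambda$. Draw a tree from $\lambda$. Independently, draw times $T_1<\dots<T_L\le N$ as in Lemma B, with an integer parameter $\beta$.

First suppose that a trusted mediator is available, and that it works in steps $1,\dots,N+1$. It issues the $j$th query on the path at step $T_j$ and receives the answer at the start of the next step. In every step, each terminal that is not queried receives a blank, and it returns a blank. At step $N+1$, terminal $i$ receives the table $\phi_i$ and outputs $\phi_i(x_i)$. The outputs are always correct on $\mathcal D$.

Let $S\in\mathcal S$ with $|S|<m/2$; note that then $|S|\le m-2$. Its view is determined by $x_S$, its trace, and the times $T_I=(T_j)_{j\in I}$, where $I$ indexes its queries along the path. The trace determines $|I|$, and the times are independent of the tree. By Lemma B, replacing $T_I$ by $(T_1,\dots,T_{|I|})$ changes the law of the view by at most $2L^3/\beta$. After this replacement, (2) makes the laws identical for $S$-twins. The original laws are thus within $4L^3/\beta$.

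We remove the mediator by the theorem of Ben-Or, Goldwasser and Wigderson [3]. It states that every finite function with one input and one output per terminal has an error-free protocol that is perfectly private against all passive coalitions of size less than $m/2$. This includes randomized functions with rational probabilities, and it is preserved under sequential composition [19].

Keep the mediator's state additively shared among the terminals. Each step is then such a function. It maps the old shares and the answers to fresh shares and to the next query, blank or table. The shares held by a proper subset of terminals are uniform and independent of the state. Emulating every step by [3] therefore preserves the bound $4L^3/\beta$ for minorities.

It remains to consider $S=\mathcal M\setminus\{i\}$. Run the emulated protocol on two $S$-twins with the same private randomness. The same tree and times are drawn in both runs. Since the tree is safe, the twins give the same answer to every query. Signals enter the communication only through these answers, so every message is the same in the two runs. The laws of $V_S$ are therefore equal.

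Taking $\beta\ge4L^3/\epsilon$ proves (c).

**(c) $\Rightarrow$ (a).** Consider an $\epsilon$-private protocol, and let $Z=(X_S,G_S)$. The law of $V_S$ given $X=x$ is within $\epsilon$ of its law given the corresponding value of $Z$. Equivalently averaged,
$$\mathbb E\,\|P_{X\mid Z,V_S}-P_{X\mid Z}\|\le\epsilon.$$
Entropy is uniformly continuous on the pmfs on $\mathcal X$. Hence $I(X\wedge V_S\mid Z)\to0$ as $\epsilon\to0$, uniformly over protocols.

For block length $n$, run independently on each symbol a protocol whose errors and leakages are at most $1/n^2$. The total errors and leakages are at most $1/n$. ∎

### C. Proof of Theorem 2

**(i)** The bound $N$ in Lemma B is at most a tower of fixed height in $\beta$. The number of rounds needed to emulate one step is at most a tower of fixed height in $N$. The assertion follows with $\beta=\lceil4L^3/\epsilon\rceil$.

**(ii)** Fix an integer $M$. Let $\mathcal C$ be the set of words with $M$ ones and $M$ twos, identified with a cyclic group. Put $\mathcal N=\{1,\dots,M,\infty\}$. The terminals hold
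$$x_1=(a,k)\in\mathcal N\times\mathcal C,\qquad x_2=b\in\mathcal N,\qquad x_3=c\in\mathcal C.$$
Scan $c$ from left to right. At its $j$th one, ask whether $a=j$. At its $j$th two, ask whether $b=j$. Stop at the first affirmative answer. Define

- $g_1$ as the number of questions about $a$;
- $g_2$ as the number of questions about $b$, together with $c+k$;
- $g_3$ as the list of answers.

*The functions are securely computable.* Consider the tree that asks for $c$, asks for $k$, and then performs the scan, with constant tables at the leaves. The first query is safe because $\{1,2\}$ can find $c$ from $k$ and $c+k$. The second is safe because $\{2,3\}$ can find $k$. The remaining queries are safe because $g_3$ determines their answers. Each terminal's trace is determined by its signal and function value. Theorem 1 applies.

*Two properties of every protocol.* Take an $\epsilon$-private protocol with $N$ slots, and draw its stamped tree from Proposition 3. Follow the path of
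$$x^{c,k}=((\infty,k),\infty,c).$$
Let $A_j$ be the stamp of the query that removes $(j,k)$ from $R_1$. Let $B_j$ be the stamp of the query that removes $j$ from $R_2$. Assign the value 0 if there is no such query. Write $\Pr_c$ for probability when $k$ is uniform.

**(P1)** For any words $c,c'$, the laws of $A=(A_1,\dots,A_M)$ under $\Pr_c$ and $\Pr_{c'}$ are within $\eta$. The same holds for $B$.

Indeed, $A$ is a function of $k$ and the stamped trace of terminal 1, and $x^{c,k},x^{c',k}$ are $\{1\}$-twins. Similarly, $B$ is a function of the stamped trace of terminal 2, and $x^{c,k},x^{c',k+c-c'}$ are $\{2\}$-twins. Averaging over $k$ gives (P1).

**(P2)** With probability at least $1-\eta$, every pair $A_j,B_l$ is strictly ordered in the same way as the $j$th one and the $l$th two of $c$.

To see this, suppose that the tree is admissible. Changing $a$ or $b$ in $x^{c,k}$ to a finite value changes $g_3$. By correctness, all the removals occur.

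Suppose that the $j$th one precedes the $l$th two. Then $((j,k),l,c)$ and $((j,k),\infty,c)$ are $\{1,3\}$-twins. By safety, $l$ cannot be removed from $R_2$ while $(j,k)$ remains in $R_1$. Thus $A_j<B_l$. In the opposite case, $((j,k),l,c)$ and $((\infty,k),l,c)$ are $\{2,3\}$-twins, which gives $B_l<A_j$. This proves (P2).

*The lower bound.* We use the terminology of Appendix C. Let $E$ be a monotone set with signs $\sigma_1,\dots,\sigma_r$. Let $I=\{i_1<\dots<i_r\}$ and $J$ be subsets of $\{1,\dots,M\}$ of size $r$.

Choose $c$ by inserting the $l$th one just after the $i_l$th two if $\sigma_l=+1$, and just before it if $\sigma_l=-1$. Put the remaining ones at the end. On the event in (P2),
$$B_I\in E\ \Longrightarrow\ (A_1,\dots,A_r)\in E.$$
Choose $c'$ in the same way from $J$ and the opposite signs. Under $c'$, on the event in (P2),
$$(A_1,\dots,A_r)\in E\ \Longrightarrow\ B_J\in E.$$
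Let $c_0=1212\cdots12$. Three uses of (P1) and two of (P2) give
$$\Pr\nolimits_{c_0}(B_I\in E)\le\Pr\nolimits_{c_0}(B_J\in E)+5\eta.$$

Under $\Pr_{c_0}$, the sequence $B$ is strictly increasing with probability at least $1-\eta$. Conditioned on this event, it is $7\eta$-level. Take $M=M_{h+1}$ from Lemma C. For some $\kappa>0$ and all small $\epsilon$,
$$N\ge\mathrm{tow}_{h+1}(\kappa\epsilon^{-1/3})\ge6\,\mathrm{tow}_h(1/\epsilon).$$
A round has six slots, and (ii) follows. ∎

Example 1 is the case $M=1$ with $k$ and the output $c+k$ omitted. Properties (P1) and (P2) still hold, since their proofs did not use the coalition $\{1,2\}$. By (P2), $\mathbb E[B_1-A_1]\ge1-O(N\eta)$ under $c=12$, and $\mathbb E[A_1-B_1]\ge1-O(N\eta)$ under $c=21$. By (P1), the sum of these two expectations is $O(N\eta)$. Hence $N=\Omega(\epsilon^{-1/3})$, and no protocol is $0$-private.

## V. Discussion

For three terminals, secure computability is decided by a finite linear program. Long blocks and weaker secrecy requirements do not enlarge the class of computable functions. Unbounded interaction does, because it allows the terminals to conceal the order in which they disclose information.

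The restriction on $\mathcal S$ in Theorem 1 cannot simply be dropped. Let $m=4$ and $\mathcal S=\{\{1,2\},\{3,4\}\}$, and let every terminal seek the AND of bits held by terminals 1 and 3. Asking for both bits is a private schedule. A secure protocol, however, would compute AND privately between two parties, which is impossible [9]. We do not characterize secure computability for such intermediate coalitions.

We also leave open the key rate needed for block computation, the complexity of deciding (d), and the case of terminals that deviate from the protocol.

## Appendix A

**Lemma A.** *Let $Q,Q'$ be pmfs on finite sequences $f=(f_1,\dots,f_N)$, given by kernels $W_s,W_s'$. Put*
$$H(f)=\sum_s d_s^2(f_{<s}),\qquad d_s(f_{<s})=d\big(W_s(\cdot\mid f_{<s}),W_s'(\cdot\mid f_{<s})\big).$$

*(i) If $H\le\theta$ everywhere, then $\|Q-Q'\|\le\sqrt{2\theta}$.*

*(ii) For $\delta>0$, we have $Q(H>\delta^2)\le(1+\delta^{-2})\|Q-Q'\|$.*

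**Proof.** Telescoping the sums $\sum_{f_{\le s}}\sqrt{Q(f_{\le s})Q'(f_{\le s})}$ gives
$$d^2(Q,Q')=\sum_s\sum_{f_{<s}}\sqrt{Q(f_{<s})Q'(f_{<s})}\;d_s^2(f_{<s}).$$
Recall that $d^2(Q,Q')\le\|Q-Q'\|\le\sqrt2\,d(Q,Q')$. Bounding each geometric mean by the arithmetic mean proves (i).

Each geometric mean is also at least the sum of $\min\{Q(f),Q'(f)\}$ over the sequences $f$ that extend $f_{<s}$. Hence
$$\sum_f\min\{Q(f),Q'(f)\}\,H(f)\le\|Q-Q'\|.$$
Apply Markov's inequality to the measure $\min\{Q,Q'\}$. This measure falls short of $Q$ by total mass $\|Q-Q'\|$, which proves (ii). ∎

## Appendix B

The following construction is in the manner of [15].

**Lemma B.** *For integers $L\ge1$ and $\beta\ge2$, there are random positive integers $T_1<\dots<T_L\le N_L$, with rational probabilities, such that for every index set $I$ the laws of $T_I$ and $(T_1,\dots,T_{|I|})$ are within $2L^3/\beta$. Here $N_1=1$ and $N_L=L\beta^{N_{L-1}+1}$.*

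**Proof.** We first arrange that the $L$ sequences obtained by deleting one term have laws pairwise within $2(L-1)/\beta$. For $L=1$, take $T_1=1$.

Let $Y_1<\dots<Y_{L-1}$ be the sequence for $L-1$. For an increasing sequence $y$ bounded by $N_{L-1}$, define a random sequence $\Phi(y)$ as follows. Its first term is uniform on $\{1,\dots,\beta^{N_{L-1}+1}\}$. Its $j$th increment is uniform on $\{1,\dots,\beta^{y_j}\}$. All these choices are independent. Set $T=\Phi(Y)$.

Adding an independent integer in $[0,q/\beta]$ to a uniform rv on $\{1,\dots,q\}$ changes its law by at most $1/\beta$. Consequently:

- deleting $T_1$ gives a law within $1/\beta$ of that of $\Phi(Y\text{ without }Y_1)$;
- deleting $T_j$, for $1<j<L$, gives a law within $1/\beta$ of that of $\Phi(Y\text{ without }Y_{j-1})$;
- deleting $T_L$ gives exactly $\Phi(Y\text{ without }Y_{L-1})$.

The deletion property follows by induction.

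Any $I$ can be turned into $\{1,\dots,|I|\}$ by at most $L^2$ moves, each replacing an index $j+1$ by an absent index $j$. The subsequences before and after a move occupy the same positions in $T$ without $T_j$ and in $T$ without $T_{j+1}$, respectively. Each move thus changes the law by at most $2L/\beta$. ∎

## Appendix C

A set $E$ of $r$-tuples of nonnegative integers is *monotone*, with signs $\sigma_l\in\{+1,-1\}$, if $t\in E$ and $\sigma_l(t_l'-t_l)\ge0$ for all $l$ imply $t'\in E$. A random strictly increasing sequence $T$ is *$\eta$-level* if
$$|\Pr(T_I\in E)-\Pr(T_J\in E)|\le\eta$$
for all index sets $I,J$ of equal size and all monotone $E$. A tower bound for timings of games appears in [15]. The form below requires control of monotone events only, which is all that a protocol supplies.

**Lemma C.** *For every $h\ge0$ there are $M_h$ and $\kappa_h>0$ such that, for all small $\eta$, every $\eta$-level sequence of length $M_h$ in $\{0,\dots,N\}$ satisfies $N\ge\mathrm{tow}_h(\kappa_h/\eta)$.*

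**Proof.** For $h=0$, take $M_0=2$. Then
$$1\le\mathbb E[T_2-T_1]=\sum_{s=1}^N\big(\Pr(T_2\ge s)-\Pr(T_1\ge s)\big)\le N\eta.$$
For the induction, it suffices to turn an $\eta$-level sequence of length $2M+3$ in $\{0,\dots,N\}$ into an $O(M\eta)$-level sequence of length $M$ in $\{0,\dots,\lfloor\log_2N\rfloor\}$.

For $s<t$, let $\Delta(s,t)\ge0$ be the position of the highest binary digit in which $s$ and $t$ differ. Put $\Delta(s,t)=-1$ for $s\ge t$. This function is nonincreasing in $s$ and nondecreasing in $t$. For $s<t<u$,
$$\Delta(s,t)\ne\Delta(t,u),\qquad \Delta(s,u)=\max\{\Delta(s,t),\Delta(t,u)\}.$$
The set $\{(s,t,u):\Delta(s,t)<\Delta(t,u)\}$ is monotone, as is the set with the reverse inequality. Let $\chi_{jkl}$ indicate that $(T_j,T_k,T_l)$ lies in the former set. The expectations of these indicators differ by at most $\eta$.

Write $\Delta_j=\Delta(T_j,T_{j+1})$. The difference $\chi_{124}-\chi_{134}$ is nonnegative, and it equals 1 if $\Delta_2$ exceeds both its neighbors. A local maximum at $\Delta_2$ therefore has probability at most $\eta$. The difference $\chi_{234}-\chi_{123}$ equals 1 at a local minimum, $-1$ at a local maximum, and 0 otherwise. A local minimum therefore has probability at most $2\eta$.

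The same argument applies at all $2M$ interior positions. Thus $\Delta_1,\dots,\Delta_{2M+2}$ is strictly monotone except with probability $6M\eta$.

Let $F$ be the more likely of the events $\{\Delta_1<\Delta_2\}$ and $\{\Delta_1>\Delta_2\}$, so that $\Pr(F)\ge1/2$. Put
$$Y_j=\Delta(T_{2j+2},T_{2j+3}),\qquad 1\le j\le M.$$
The event $F$ and the different $Y_j$ involve disjoint terms of $T$. For monotone $E$, the event $F\cap\{Y_I\in E\}$ therefore says that a subsequence of $T$ of length $3+2|I|$ lies in a monotone set. That set is the same for all $I$ of a given size. Conditionally on $F$, the probabilities of $Y_I\in E$ thus differ by at most $2\eta$.

Also conditionally on $F$, the sequence $Y$ is strictly monotone in the direction specified by $F$, except with probability $12M\eta$. Condition on this event as well, and reverse $Y$ if it is decreasing. The result is $(24M+2)\eta$-level and takes values in $\{0,\dots,\lfloor\log_2N\rfloor\}$. ∎
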